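\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnmp}{\G(n,m,p)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the cover time asymptotics\\ for affiliation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bloznelis, Jaworski and Rybarczyk found the asymptotic cover time of the binomial random intersection graph $\Gnmp$ with $np=\Theta(1)$, at and above the connectivity threshold. We give a short proof of their theorem in its full range of parameters. One expansion estimate for connected sets determines the expected hitting times, and the degree distribution enters through its generating function. The only results on random walks that we quote are the inequalities of Cheeger and Matthews.
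\end{abstract}

{\bf keywords:} affiliation network, random intersection graph, random walk, hitting time, cover time.

\smallskip
MSC-class: 05C81, 05C80, 60J10.

\section{Introduction and results}

\subsection{Motivation}

In an affiliation network two actors are adjacent when they belong to a common group, for instance the authors of one paper. Such a network is a union of cliques, and one may ask how much the cliques delay a random walk that has to visit every actor. Bloznelis, Jaworski and Rybarczyk \cite{BJR} answered this question for the binomial random intersection graph.

Their answer has a simple explanation. In a graph with $M/2$ edges, a walk of length $\theta M$ should miss a vertex $v$ with probability about $e^{-\theta\deg(v)}$. The graph should therefore be covered when $\sum_v e^{-\theta\deg(v)}$ drops below $1$. The known proof is long, because it handles the many short cycles and the vertices of small degree by a detailed local analysis. We show that this analysis can be avoided.

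\subsection{The model}

We use the model of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS}. Take a set $\V$ of $n$ vertices and a set $\W$ of $m$ attributes. Join each pair $(v,w)\in\V\times\W$ by a {\it link} with probability $p$, independently of all other pairs, and call the resulting bipartite graph $\B$. The graph $\Gnmp$ has vertex set $\V$, and two distinct vertices are adjacent in it if some attribute is linked to both. An event holds {\it with high probability} (whp) if its probability tends to $1$ as $n,m\to\infty$.

\subsection{Main result and related results}

For a finite connected graph $G$, let $\tau_{\rm cov}$ be the first time by which the simple random walk has visited all vertices. The cover time is $C(G)=\max_u\E_u\tau_{\rm cov}$, where $u$ is the starting vertex.

\begin{thm}[\cite{BJR}]\label{main}
Suppose that $n,m\to\infty$ and that $p=p(n,m)$ and $c=c(n,m)>1$ satisfy
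\begin{equation}\label{hyp}
np=\Theta(1),\quad c=O(1),\quad mp\bigl(1-(1-p)^{n-1}\bigr)=c\ln n,\quad (c-1)\ln n\to\infty .
\end{equation}
Put
\begin{equation}\label{lambda}
\lambda=\ln\left(\frac{np}{\ln\bigl(\frac{c-1}{c}(e^{np}-1)+1\bigr)}\right).
\end{equation}
Then whp $\Gnmp$ is connected and its cover time equals
\begin{equation}\label{answer}
(1+o(1))\,\lambda\,\frac{np}{1-e^{-np}}\;cn\ln n .
\end{equation}
\end{thm}

The proof in \cite{BJR}, the only one we know of, follows the method that Cooper and Frieze \cite{CF07,CF08} developed for the Erd\H os--R\'enyi graph. It uses their first visit time lemma and a conductance bound from a separate paper. It also needs a case analysis of return probabilities, estimates with Stirling numbers for the number of vertices of each degree, and a second moment argument for unvisited vertices. We use none of these results. We keep from \cite{BJR} the division into typical graphs and walks on them, and the role of the sum $\sum_v e^{-\theta\deg(v)}$. Similar sums describe the cover time of dense graphs of large conductance \cite{CFP}.

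Our route passes through expected hitting times $H(u,v)$. Jonasson \cite{Jon} combined such estimates with Matthews' method for denser Erd\H os--R\'enyi graphs, and Chen and Wang \cite{CW} did so for regular pseudorandom graphs. In both settings the degrees are nearly equal. Hitting times in other random graphs of logarithmic average degree are studied in \cite{Syl,CLS}.

The result closest to our argument is due to von Luxburg, Radl and Hein \cite{LRH}. For a connected non-bipartite graph with $M/2$ edges, minimum degree $d_{\min}$ and second eigenvalue $1-\gamma$, they prove for $u\ne v$ that
$$
\Bigl|\frac{H(u,v)}{M}-\frac1{\deg(v)}\Bigr|\le \frac{2(\gamma^{-1}+1)}{d_{\min}^2}.
$$
This is not enough here, since (\ref{hyp}) allows vertices of degree one. Lemma~\ref{hit} below is a variant of their bound in which $d_{\min}$ is replaced by the probability of returning in two steps. That probability remains small at the connectivity threshold.

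\subsection{Outline of the proof}

Section~\ref{typical} lists four properties that $\Gnmp$ has whp. The main one says that a connected set of $s$ vertices, $2\le s\le n/2$, is left by $\Omega(s\ln n)$ edges. In Section~\ref{degrees} we show that $\sum_ve^{-\theta\deg(v)}$ passes from large to small values at $\theta=(1+o(1))\lambda$.

The rest of the proof concerns a fixed graph with these properties. In Section~\ref{visit} the expansion property yields both a spectral gap and a bound on two-step returns, and these give $H(u,v)=(1+o(1))M/\deg(v)$ for non-adjacent $u,v$. In Section~\ref{cover} the upper bound on the cover time follows from a union bound. The lower bound follows from Matthews' inequality, applied to an independent set of vertices of one degree.

\section{Typical graphs}\label{typical}

\subsection{Notation}

We write $u\sim v$ for adjacent vertices and $\Delta$ for the maximum degree. For $S\subseteq\V$ put $\bar S=\V\setminus S$ and $\vol(S)=\sum_{v\in S}\deg(v)$, and let $e(S,\bar S)$ be the number of edges between $S$ and $\bar S$. We call $S$ {\it connected} if it induces a connected subgraph. Let
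$$
M=\vol(\V),\qquad Z(\theta)=\sum_{v\in\V}e^{-\theta\deg(v)} .
$$
From now on we assume (\ref{hyp}) and fix $0<\eps<1/2$. Inequalities are claimed for large $n$. Implied constants may depend on $\eps$ and on the bounds in (\ref{hyp}).

Since $(1-p)^{n-1}=e^{-np}+O(1/n)$, we have
\begin{equation}\label{orders}
mp=\Theta(\ln n),\qquad m=\Theta(n\ln n),\qquad mp(1-e^{-np})=c\ln n+o(1).
\end{equation}
In particular $mp^2=o(1)$, and (\ref{answer}) equals $(1+o(1))\lambda mn^2p^2$.

\subsection{Typical intersection graphs}

\begin{lem}\label{properties}
There is a constant $K\ge1$ such that whp $\Gnmp$ has the following properties.
\begin{itemize}
\item[{\bf P1}] $(1-\eps)mn^2p^2\le M\le(1+\eps)mn^2p^2$.
\item[{\bf P2}] $\Delta\le K\ln n$.
\item[{\bf P3}] Every connected set $S$ with $2\le|S|\le n/2$ satisfies $e(S,\bar S)\ge K^{-1}|S|\ln n$.
\item[{\bf P4}] $Z((1+\eps)\lambda)\le\eps^2$ and $Z((1-\eps)\lambda)\ge\ln^3n$.
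\end{itemize}
\end{lem}

A graph with these properties will be called {\it typical}. We prove {\bf P3} next and {\bf P4} in Section~\ref{degrees}. The routine proofs of {\bf P1} and {\bf P2} are in the Appendix.

\subsection{Proof of P3}

We count connected sets through their spanning trees, as in work of Fountoulakis and Reed \cite{FR} on the Erd\H os--R\'enyi graph. The count is made in $\B$, where the links are independent.

Say that an attribute {\it crosses} $S$ if it has links to both $S$ and $\bar S$. For $|S|=s$ this has probability
$$
q_s=\bigl(1-(1-p)^s\bigr)\bigl(1-(1-p)^{n-s}\bigr)=1+(1-p)^n-(1-p)^s-(1-p)^{n-s}.
$$
As a function of real $s$, this is concave, symmetric about $n/2$, and zero at $0$. Hence $q_s\ge q_2$ and $q_s\ge(2s/n)q_{n/2}$ for $2\le s\le n/2$. Here $mq_2=(2+o(1))c\ln n$ and $q_{n/2}=\Theta(1)$. Put $y_s=(m-n)q_s$. By (\ref{orders}) there is a constant $b>0$ such that
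\begin{equation}\label{ys}
y_s\ge1.9\ln n\qquad\text{and}\qquad y_s\ge bs\ln n\qquad\text{for }2\le s\le n/2 .
\end{equation}

Let $\mathcal T_s$ be the family of subtrees $T$ of the complete bipartite graph on $(\V,\W)$ that contain exactly $s$ vertices of $\V$ and fewer than $s$ attributes. Write $S(T)$ for the set of these $s$ vertices. Every connected set $S$ of size $s$ equals $S(T)$ for some $T\in\mathcal T_s$ contained in $\B$. Indeed, choose a common attribute for each edge of a tree spanning $S$, and take a spanning tree of the resulting connected subgraph of $\B$.

A member of $\mathcal T_s$ has $\ell\le2s$ links. Root it at a vertex of $\V$. There are at most $4^\ell$ rooted plane trees with $\ell$ edges, and each can be labelled in at most $nm^\ell$ ways, as $n\le m$. So
\begin{equation}\label{trees}
\sum_{T\in\mathcal T_s}\Pr\{T\subseteq\B\}\le\sum_{\ell\le2s}n(4mp)^\ell\le n(\ln n)^{3s}.
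\end{equation}

For each $T\in\mathcal T_s$ fix $m-n$ attributes outside $T$, and let $Y_T$ count those that cross $S(T)$. Then $Y_T$ has distribution $\Bin(m-n,q_s)$ and is independent of the event $T\subseteq\B$. Since $1-e^{-3}>0.95$, Markov's inequality and (\ref{ys}) give
$$
\Pr\{Y_T\le y_s/20\}\le e^{0.15y_s}\,\E e^{-3Y_T}\le e^{-0.8y_s}=e^{-0.6y_s}e^{-0.2y_s}\le n^{-1-0.2bs}.
$$
Multiply this by (\ref{trees}) and sum over $2\le s\le n/2$. The result is at most $\sum_{s\ge2}(n^{-0.2b}\ln^3n)^s=o(1)$. Thus whp every connected set of size $s\in[2,n/2]$ is crossed by at least $y_s/20$ attributes.

An attribute crossing $S$ is shared by the two ends of some edge leaving $S$. The probability that some two vertices share three attributes is at most $n^2m^3p^6=o(1)$. Hence whp all these sets satisfy $e(S,\bar S)\ge y_s/40\ge(b/40)s\ln n$. This is {\bf P3} for any $K\ge40/b$. \qed

\section{Vertex degrees in $\Gnmp$}\label{degrees}

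Define
$$
\varphi(z)=\frac{e^{npz}-1}{e^{np}-1},\qquad 0\le z\le1 .
$$
This function is increasing and convex, with $\varphi(0)=0$ and $\varphi(1)=1$. Both $\varphi'(0)$ and $\varphi'(1)$ are $\Theta(1)$. Definition (\ref{lambda}) says precisely that $\varphi(e^{-\lambda})=(c-1)/c$, so $\lambda>0$. By convexity,
$$
1/c=\varphi(1)-\varphi(e^{-\lambda})\le\varphi'(1)\lambda
\qquad\text{and}\qquad
c-1\ge\varphi(e^{-\lambda})\ge\varphi'(0)e^{-\lambda}.
$$
Therefore
\begin{equation}\label{lambdabounds}
\lambda=\Omega(1)\qquad\text{and}\qquad e^{\lambda}=\Omega\bigl(1/(c-1)\bigr).
\end{equation}

\subsection{The generating function}

\begin{lem}\label{gf}
Let $\psi(z)=n^{-c(1-\varphi(z))}$. Uniformly in $0<z<1$ and in $u\ne v$,
$$
\E z^{\deg(v)}=(1+o(1))\psi(z),\qquad \E z^{\deg(u)+\deg(v)}=(1+o(1))\psi(z)^2 .
$$
\end{lem}

\begin{proof}
We use the classical device of reading a generating function as the probability that nothing is marked. For $x\in\{u,v\}$, form $R_x\subseteq\V\setminus\{x\}$ by including each vertex with probability $1-z$. All these choices are independent of each other and of $\B$. Let $\A_x$ be the event that $x$ has no neighbour in $R_x$. Conditioning on the graph shows that
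$$
\Pr\{\A_v\}=\E z^{\deg(v)},\qquad \Pr\{\A_u\cap\A_v\}=\E z^{\deg(u)+\deg(v)}.
$$

Now condition on $R_u$ and $R_v$ instead. A given attribute is linked to $x$ and to some member of $R_x$ with probability $r_x=p(1-(1-p)^{|R_x|})$. It does so for both $x=u$ and $x=v$ with probability at most $p^2$. The attributes are independent and $mp^2=o(1)$. So the conditional probabilities of $\A_v$ and $\A_u\cap\A_v$ are
$$
(1-r_v)^m=e^{-mr_v+o(1)}\quad\text{and}\quad \bigl(1-r_u-r_v+O(p^2)\bigr)^m=e^{-mr_u-mr_v+o(1)} .
$$
By Hoeffding's inequality, $|R_x|$ is within $n^{2/3}$ of its mean $(n-1)(1-z)$ except with probability $2\exp(-2n^{1/3})$, which is $o(\psi(z)^2)$. When it is within this distance, (\ref{orders}) gives
\begin{align*}
mr_x&=mp\bigl(1-e^{-np(1-z)}\bigr)+o(1)\\
&=mp(1-e^{-np})(1-\varphi(z))+o(1)=-\ln\psi(z)+o(1).
\end{align*}
Averaging over $R_u$ and $R_v$ completes the proof.
\end{proof}

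\subsection{Proof of P4}

Put $\beta=(c-1)\ln n$, so that $\beta\to\infty$. For $\theta>0$, Lemma~\ref{gf} gives $\E Z(\theta)=(1+o(1))e^{F(\theta)}$, where
$$
F(\theta)=\bigl(1-c+c\varphi(e^{-\theta})\bigr)\ln n=\beta\left(\frac{\varphi(e^{-\theta})}{\varphi(e^{-\lambda})}-1\right).
$$
By convexity $\varphi(z)/z$ is increasing. Together with (\ref{lambdabounds}) this yields
\begin{align*}
F((1+\eps)\lambda)&\le\beta(e^{-\eps\lambda}-1)\to-\infty,\\
F((1-\eps)\lambda)&\ge\beta(e^{\eps\lambda}-1)=\Omega\bigl(\beta(c-1)^{-\eps}\bigr)=\Omega\bigl(\beta^{1-\eps}\ln^\eps n\bigr).
\end{align*}
The first line and Markov's inequality prove the first half of {\bf P4}.

Let $Z=Z((1-\eps)\lambda)$. The second line shows that $\E Z/\ln^3n\to\infty$. The terms of $Z$ lie in $[0,1]$, so Lemma~\ref{gf} gives $\E Z^2\le\E Z+(1+o(1))(\E Z)^2$. Thus $\Var\,Z=o((\E Z)^2)$. By Chebyshev's inequality, whp $Z\ge\E Z/2\ge\ln^3n$. \qed

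\section{The first visit of a vertex}\label{visit}

Let $X_0,X_1,\dots$ be the simple random walk on a fixed connected graph with vertex set $\V$. It has transition matrix $P$ and is reversible with respect to $\pi(x)=\deg(x)/M$. Put
$$
\tau_v=\min\{t\ge0:X_t=v\},\qquad H(u,v)=\E_u\tau_v .
$$
Let $1-\gamma$ be the second largest eigenvalue of $P$, and let
$$
\rho=\max_vP^2(v,v)=\max_v\frac1{\deg(v)}\sum_{x\sim v}\frac1{\deg(x)} .
$$

\subsection{Spectral gap and returns in two steps}

We quote Cheeger's inequality from \cite{LS,SJ}; see also \cite[Chapter 13]{LP}.

\begin{lem}\label{cheeger}
Let $\Phi>0$. If a connected graph satisfies $e(S,\bar S)\ge\Phi\min\{\vol(S),\vol(\bar S)\}$ for all $S\subseteq\V$, then $\gamma\ge\Phi^2/2$.
\end{lem}

\begin{lem}\label{gap}
A typical graph is connected and has $\gamma\ge1/(2K^4)$ and $\rho\le4K/\ln n$.
\end{lem}

\begin{proof}
No vertex is isolated, since it would contribute $1$ to $Z((1+\eps)\lambda)$, contrary to {\bf P4}. We claim that
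\begin{equation}\label{conductance}
e(S,\bar S)\ge K^{-2}\vol(S)\qquad\text{whenever }|S|\le n/2 .
\end{equation}
Both sides are additive over the components of the subgraph induced by $S$, so we may assume that $S$ is connected. A single vertex has $e(S,\bar S)=\vol(S)$, and for larger sets the claim follows from {\bf P2} and {\bf P3}. By (\ref{conductance}) the graph is connected. One of $S,\bar S$ always has at most $n/2$ elements, so Lemma~\ref{cheeger} applies with $\Phi=K^{-2}$.

To bound $\rho$, put $L=(\ln n)/(2K)$ and suppose that $v$ has $j$ neighbours of degree at most $L$. If $j\ge1$, these neighbours together with $v$ form a connected set $S$ with $2\le|S|\le\Delta+1\le n/2$. By {\bf P3},
$$
2jL\le e(S,\bar S)\le\deg(v)+jL .
$$
So $j\le\deg(v)/L$, which also holds if $j=0$. Consequently
$$
\sum_{x\sim v}\frac1{\deg(x)}\le j+\frac{\deg(v)}L\le\frac{2\deg(v)}L .\qedhere
$$
\end{proof}

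\subsection{The expected time of the first visit}

\begin{lem}\label{hit}
In any connected graph, for all $u\ne v$,
$$
\left|\frac{\deg(v)}{M}H(u,v)-1+\frac{{\mathbb I}_{\{u\sim v\}}}{\deg(u)}\right|\le\frac{2\rho\sqrt\Delta}{\gamma}.
$$
\end{lem}

\begin{proof}
We use the inner product $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$, for which $P$ is self-adjoint. If $\langle f,1\rangle=0$, then $\|f\|\le\gamma^{-1}\|(I-P)f\|$. For a vertex $x$ put $k_x(y)=P(x,y)/\pi(y)$. Then
\begin{equation}\label{kernel}
(Pf)(x)=\langle k_x,f\rangle,\qquad
\|k_x\|^2=\frac{M}{\deg(x)^2}\sum_{y\sim x}\frac1{\deg(y)}\le\frac{M\rho}{\deg(x)} .
\end{equation}

Let $h(x)=H(x,v)$ and $\chi(x)={\mathbb I}_{\{x=v\}}/\pi(v)$. The function $(I-P)h$ equals $1$ off $v$ and is orthogonal to $1$. Hence
\begin{equation}\label{poisson}
(I-P)h=1-\chi .
\end{equation}
Put $f=Ph-\langle h,1\rangle$, so that $\langle f,1\rangle=0$. Reversibility gives $P\chi=k_v$. Applying $P$ to (\ref{poisson}), we get
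\begin{equation}\label{poisson2}
(I-P)f=1-k_v .
\end{equation}
Since $\|1-k_v\|^2=\|k_v\|^2-1$, it follows that $\|f\|\le\|k_v\|/\gamma$. By (\ref{kernel}) and the Cauchy--Schwarz inequality, for every $x$,
\begin{equation}\label{error}
|(Pf)(x)|\le\frac{M\rho}{\gamma\sqrt{\deg(x)\deg(v)}}\le\frac{M}{\deg(v)}\cdot\frac{\rho\sqrt\Delta}{\gamma}.
\end{equation}
Adding (\ref{poisson}) and (\ref{poisson2}) shows that $h=Pf-\chi-k_v+\text{const}$. As $h(v)=k_v(v)=0$, we obtain
$$
H(u,v)=h(u)-h(v)=\frac{M}{\deg(v)}-\frac{M\,{\mathbb I}_{\{u\sim v\}}}{\deg(u)\deg(v)}+(Pf)(u)-(Pf)(v).
$$
The lemma now follows from (\ref{error}).
\end{proof}

In a typical graph $\rho\sqrt\Delta/\gamma=O(\ln^{-1/2}n)$, by {\bf P2} and Lemma~\ref{gap}. So every typical graph satisfies
\begin{align}
H(u,v)&\le(1+\eps)M/\deg(v)&&\text{for all }u,v,\label{Hupper}\\
H(u,v)&\ge(1-\eps)M/\deg(v)&&\text{for all distinct non-adjacent }u,v.\label{Hlower}
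\end{align}

\subsection{Probability of no visit by time $t$}

A standard drift argument turns a bound on expected hitting times into a tail bound with almost the same rate.

\begin{lem}\label{tail}
Let $a>0$. If $H(x,v)\le a$ for all $x$, then for every vertex $u$ and every integer $t\ge0$,
$$
{\Pr}_u\{\tau_v>t\}\le(1+\eps^{-1})\exp\Bigl(-\frac{t}{(1+\eps)a}\Bigr).
$$
\end{lem}

\begin{proof}
Put $g(x)=H(x,v)+\eps a$ and $\eta=1/((1+\eps)a)$. Then $\eps a\le g\le1/\eta$. For $x\ne v$,
$$
(Pg)(x)=g(x)-1\le(1-\eta)g(x)\le e^{-\eta}g(x).
$$
By the Markov property and induction on $t$, we have $\E_u\bigl[g(X_t){\mathbb I}_{\{\tau_v>t\}}\bigr]\le e^{-\eta t}g(u)$. The left side is at least $\eps a\,{\Pr}_u\{\tau_v>t\}$, and $g(u)\le(1+\eps)a$.
\end{proof}

\section{Cover time}\label{cover}

Throughout this section $G$ is a typical graph.

\subsection{Upper bound}

Let $t=\lceil(1+\eps)^3\lambda M\rceil$. By (\ref{Hupper}), Lemma~\ref{tail} applies to each $v$ with $a=(1+\eps)M/\deg(v)$. Using {\bf P4}, we get for every starting vertex $u$
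$$
{\Pr}_u\{\tau_{\rm cov}>t\}\le\sum_v{\Pr}_u\{\tau_v>t\}\le(1+\eps^{-1})Z((1+\eps)\lambda)\le2\eps .
$$
If the graph is not covered at time $t$, the expected remaining time is at most $C(G)$, which is finite. Hence $C(G)\le t+2\eps\,C(G)$, that is,
\begin{equation}\label{upper}
C(G)\le\frac{(1+\eps)^3\lambda M+1}{1-2\eps}.
\end{equation}

\subsection{Lower bound}

We quote Matthews' inequality \cite{Mat} in the form given in \cite[Proposition 11.4]{LP}.

\begin{lem}\label{matthews}
For every set $A$ of at least two vertices in a finite connected graph $G$,
$$
C(G)\ge\Bigl(1+\frac12+\dots+\frac1{|A|-1}\Bigr)\min_{u,v\in A,\ u\ne v}H(u,v).
$$
\end{lem}

Let $\theta=(1-\eps)\lambda$, and let $D(k)$ be the number of vertices of degree $k$. By {\bf P4}, $\sum_{k=1}^{\Delta}D(k)e^{-\theta k}\ge\ln^3n$. In view of {\bf P2}, some $k\ge1$ satisfies
$$
D(k)e^{-\theta k}\ge\Delta^{-1}\ln^3n\ge\Delta+1 .
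$$
Among the vertices of degree $k$ choose greedily an independent set $A$ with $|A|\ge D(k)/(\Delta+1)\ge e^{\theta k}>1$. The harmonic sum in Lemma~\ref{matthews} is at least $\ln|A|\ge\theta k$. So (\ref{Hlower}) gives
\begin{equation}\label{lower}
C(G)\ge\theta k\cdot(1-\eps)\frac Mk=(1-\eps)^2\lambda M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{properties}, whp $\Gnmp$ is typical, and then it is connected by Lemma~\ref{gap}. We have $\lambda mn^2p^2\to\infty$ by (\ref{orders}) and (\ref{lambdabounds}). Thus (\ref{upper}), (\ref{lower}) and {\bf P1} show that whp
$$
(1-\eps)^3\le\frac{C(\Gnmp)}{\lambda mn^2p^2}\le\frac{(1+\eps)^4}{1-2\eps}+o(1).
$$
Since $\eps$ can be taken arbitrarily small, the cover time is whp $(1+o(1))\lambda mn^2p^2$. This is (\ref{answer}).
\end{proof}

\section{Conclusions}

Sections~\ref{visit} and~\ref{cover} make no reference to attributes. They show that the cover time of any graph satisfying {\bf P2} and {\bf P3} is determined by the point where $Z(\theta)$ changes from large to small in the sense of {\bf P4}. To first order, then, the cliques of $\Gnmp$ affect the cover time only through the degree sequence. The longer argument of \cite{BJR} gives further information that we do not recover, such as estimates for the number of vertices of each individual degree.

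For other models of affiliation networks with degrees $O(\ln n)$, the same approach would require two inputs: expansion of connected sets, and the generating function of the degrees of one and of two vertices.

\section*{Appendix}
\appendix

\section{Proof of P1 and P2}

Let $N_v$ be the number of attributes linked to $v$, which has distribution $\Bin(m,p)$. Given these attributes, the other vertices are adjacent to $v$ independently, each with probability $1-(1-p)^{N_v}\le pN_v$.

\medskip
\noindent{\bf P1.} The number of edges, $M/2$, has mean
$$
\binom n2\bigl(1-(1-p^2)^m\bigr)=(1+o(1))\,mn^2p^2/2=\Theta(n\ln n).
$$
Edge indicators of disjoint pairs of vertices are independent. Two given pairs with one common vertex $v$ are both edges with probability at most $p^2\E N_v^2=O(p^2\ln^2n)$. Hence
$$
\Var(M/2)\le\E(M/2)+O(n^3p^2\ln^2n)=O(n\ln^2n),
$$
and Chebyshev's inequality gives {\bf P1}.

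\medskip
\noindent{\bf P2.} We have
$$
\E2^{\deg(v)}\le\E(1+pN_v)^n\le\E e^{npN_v}\le\exp\bigl(mp(e^{np}-1)\bigr)=n^{O(1)} .
$$
By Markov's inequality, $\Pr\{\deg(v)>K\ln n\}\le n^{-2}$ if $K$ is a large enough constant. A union bound over $v$ gives {\bf P2}. \qed

\end{document}
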